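# Global stability of degenerate shock–rarefaction waves for the modified KdV–Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the composite wave formed by a degenerate Oleinik shock and a rarefaction attracts, up to a shift, every $H^1$ perturbation for the equation $u_t+(u^3)_x=\mu u_{xx}-\kappa u_{xxx}$. Neither the size of the perturbation nor the strength of the rarefaction is restricted. The result holds for both signs of $\kappa$, in the whole range where the shock profile is monotone, and in an adjacent range of oscillatory profiles. The underlying $L^2$ estimate is uniform in the vanishing viscosity–dispersion limit.

## 1. Introduction

Consider
$$u_t+(u^3)_x=\mu u_{xx}-\kappa u_{xxx},\qquad u(0,\cdot)=u_0, \tag{1.1}$$
with $\mu>0$ and far-field states $u_-=-2s$ and $u_+\ge s$, where $s>0$. Put
$$\sigma=3s^2,\qquad \nu=\frac{\kappa s^2}{\mu^2},\qquad u^r(y)=\min\Big\{u_+,\max\big\{s,\sqrt{y_+/3}\big\}\Big\}.$$
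The entropy solution $\bar u$ of the inviscid Riemann problem equals $-2s$ for $x<\sigma t$ and $u^r(x/t)$ for $x>\sigma t$. Let $\bar u_0$ be its initial step. The profile of the degenerate shock solves
$$\mu U'-\kappa U''=(U-s)^2(U+2s),\qquad U(-\infty)=-2s,\quad U(0)=0,\quad U(+\infty)=s. \tag{1.2}$$
A monotone solution exists exactly when $-\frac29\le\nu\le\frac1{36}$ (see §2).

### Previous results

* Huang, Wang and Zhang [HWZ] proved asymptotic stability of the composite wave for $\kappa=0$, a weak rarefaction and small $H^1$ perturbations.
* Eun, Han and Kim [EHK] proved asymptotic stability with dispersion under three restrictions. They require $0<\nu\le\delta_0$ for a small constant $\delta_0$, a rarefaction strength $u_+-s\le\frac56s$, and data that are $H^1$-close to a composite wave with a widely spread fan.
* Kang, Kwon and Shim [KKS] proved a uniform $L^2$ estimate for large perturbations, for $\kappa=0$ and a sufficiently weak rarefaction. They also allow fluxes close to $u^3$.
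* Du, Yan, Zeng and Zhu [DYZZ] proved global well-posedness of (1.1) for $\kappa>0$. They also proved stability, under small perturbations, of certain single shocks whose end states have the same sign.

For the quadratic flux, large perturbations of viscous–dispersive shocks are treated in [BBHY, CEKS]. For $\kappa=0$, large-time behavior can also be studied by the maximum principle, as in [W]. That tool is unavailable when $\kappa\neq0$.

### Main result

**Theorem 1.** There is an absolute constant $\nu_*>\frac1{36}$ with the following property. Suppose that
$$-\tfrac29\le\nu\le\nu_*,\qquad u_+\ge s,\qquad u_0-\bar u_0\in L^2(\mathbb R),\qquad u_0'\in L^2(\mathbb R).$$
Then (1.2) has a solution $U$, and (1.1) has a unique global solution with $u-u_0\in C([0,\infty);H^1)$. There is a shift $X\in C^1([0,\infty))$ with $X(0)=0$ for which the following hold.

**(a) Convergence.** The error
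$$\varepsilon(t)=\sup_{x}\big|u(t,x)-U(x-\sigma t-X(t))-u^r(x/t)+s\big|$$
tends to $0$ as $t\to\infty$, and $\int_0^\infty\varepsilon^4\,dt<\infty$. Moreover $\dot X(t)\to0$ and $X(t)=o(\sqrt t)$.

**(b) Uniform stability.** With $C$ depending only on $u_+/s$,
$$\sup_{t>0}\|u(t,\cdot+X(t))-\bar u(t,\cdot)\|_{L^2}^2+\int_0^\infty\dot X^2\,dt\le C\big(\|u_0-\bar u_0\|_{L^2}^2+\mu\big).$$

**(c) Contraction.** If $u_+=s$ and $\nu\le\frac1{36}$, then $\int(2s-U)(u-U)^2dx$ is nonincreasing in $t$, where $U$ is evaluated at $x-\sigma t-X(t)$.

Theorem 1 removes the restrictions of [EHK] on the perturbation and on the rarefaction. It replaces the small-dispersion condition by a range that strictly contains the whole monotone regime. Proposition 6 below also gives $H^1$ Lyapunov stability near a widely spread fan. Even for $\kappa=0$, part (b) removes the weak-rarefaction hypothesis of [KKS] for the cubic flux.

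Part (b) gives a strong vanishing viscosity–dispersion limit. Put $\gamma^2=\|u_0-\bar u_0\|_{L^2}^2+\mu$. Then $|X(t)|\le C\gamma\sqrt t$, and since $\bar u$ is monotone in $x$,
$$\|u(t)-\bar u(t)\|_{L^2}^2\le C\big(\gamma^2+s^2\gamma\sqrt t\big).$$

The endpoint $-\frac29$ is where undercompressive shocks take over [JMS]. We do not compute $\nu_*$, and we do not treat strongly oscillatory profiles.

### Method

We use a weighted $L^2$ energy with a shift, following Kang and Vasseur [KV]. Both waves are shifted together, as in [HWZ]. An affine weight and a completion of squares were used for $\kappa=0$ in [KKS].

Our weight is different. For $s=1$ it is $(2-U)/R$, where $R$ is the rarefaction. The factor $1/R$ makes the dissipation in the fan an exact square. As a result, the cost of shifting the fan stays below a fixed constant however strong the fan is. Proposition 3 is a nonlinear inequality for the shock with the matching constant. Its proof does not treat dispersion as a small error.

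**Normalization.** Substituting $u(t,x)=s\hat u(s^4t/\mu,s^2x/\mu)$ reduces the problem to $s=\mu=1$ and $\kappa=\nu$. Every term in (b) scales by the factor $\mu$. We use this normalization from now on, and write
$$F(u)=u^3-3u+2=(u-1)^2(u+2),\qquad \|\cdot\|=\|\cdot\|_{L^2(\mathbb R)}.$$
The positive constants $c,C$ depend at most on $u_+$. In §§2, 4 and 7 they are absolute.

## 2. The profile

Let
$$z=1-U\in(0,3),\qquad n=z(3-z),\qquad p=zn=F(U).$$
Writing $U'=h(z)$ turns (1.2) into
$$h+\nu hh'=p. \tag{2.1}$$
Primes on functions of $z$ denote $d/dz$.

**Lemma 2.** For $-\frac29\le\nu\le\frac1{36}$, equation (2.1) has a positive solution on $(0,3)$ with the following properties.

1. If $\nu\ge0$, then $\frac{12}{13}p\le h\le2p$.
2. If $\nu=-b<0$, then $q=h/n$ is nondecreasing and $\min\{z,\frac32\}\le q\le\frac1{3b}$.

In both cases
$$p/2\le h\le\min\{4,6z\}. \tag{2.2}$$
The corresponding profile satisfies $0<U+2\le2e^{\xi/2}$ for $\xi\le0$, and
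$$0<1-U\le\frac1{1+\xi},\qquad (1-U)^2\le U'\le\frac6{\xi^2},\qquad|\nu U''|\le U'\qquad(\xi>0). \tag{2.3}$$

Bounds like those in part 1 were proved in [EHK].

*Proof.* For $\nu=0$ take $h=p$. Otherwise put $\mathcal Ng=g+\nu gg'-p$. At a point where $h=g>0$ we have $\nu g(h-g)'=-\mathcal Ng$. We integrate (2.1) to the right if $\nu>0$ and to the left if $\nu<0$. Then $g$ is an upper barrier where $\mathcal Ng>0$ and a lower barrier where $\mathcal Ng<0$.

*Part 1.* For constant $m$ we have $\mathcal N(mp)=p(m-1+\nu m^2p')$, and $-9<p'\le3$. This is positive for $m=2$ and negative for $m=\frac{12}{13}$. The solution with $h(\epsilon)=p(\epsilon)$ therefore stays between these barriers. Let $\epsilon\to0$ and apply the Arzelà–Ascoli theorem.

*Part 2.* For $b=\frac29$ take $h=\frac32n$. For $b<\frac29$, write (2.1) as
$$bnqq'=\Psi(z,q),\qquad\Psi(z,q)=q-bq^2(3-2z)-z.$$
Solve to the left from $q(3-\epsilon)=\frac1{3b}>\frac32$. We have
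$$\mathcal N(\tfrac32n)=n(\tfrac32-z)(1-\tfrac92b)<0\ \text{ on }(\tfrac32,3),\qquad \mathcal Np=-bpp'<0\ \text{ on }(0,2).$$
Hence $q\ge\min\{z,\frac32\}$.

At the starting point $\Psi=z(\frac2{9b}-1)>0$, so $q'>0$ there. Suppose $z_1$ is the first zero of $q'$ that we meet. Then $q_1=q(z_1)<\frac1{3b}$, so $\Psi(0,q_1)>0=\Psi(z_1,q_1)$. Since $\Psi$ is affine in $z$, it follows that $\frac d{dz}\Psi(z,q(z))<0$ at $z_1$. Thus $q'<0$ just to the right of $z_1$, a contradiction. So $q'>0$ and $q\le\frac1{3b}$ throughout. Let $\epsilon\to0$ as before.

*The remaining bounds.* The bound $h\ge p/2$ is immediate, and it gives $|\nu U''|=|h-p|\le h$. At a maximum of $h$ we have $h=p\le4$. The bound $h\le6z$ is clear if $\nu\ge0$ or $z\ge\frac32$. Otherwise it follows from $q(z)\le q(\frac32)\le\frac{16}9$.

Since $h/n$ is bounded, the equation $U'=h(1-U)$ with $U(0)=0$ defines a solution of (1.2) on $\mathbb R$. The inequalities $h\ge(3-z)/2$ for $z\ge1$ and $h\ge z^2$ for $z\le1$ give the decay of $U+2$ and of $1-U$.

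For $\nu\ge0$ we have $U'\le6z^2\le 6\xi^{-2}$ on $\xi>0$. For $\nu<0$, the function $h=nq$ increases on $(0,1]$, so $U$ is concave on $[0,\infty)$. Hence $U'(\xi)\le\frac2\xi(1-U(\xi/2))\le4\xi^{-2}$. ∎

**Remark.** These are all the monotone profiles. Any such profile gives a positive solution of (2.1) that vanishes at both ends. Then $\int h=\int p$, and distinct solutions are ordered, so $h$ is unique.

For $\nu>\frac1{36}$ the equilibrium $U=-2$ is a focus, so no profile is monotone. For $b=-\nu>\frac29$, put $g=n/\sqrt{2b}<\frac32n$. Since $h'<1/b$, we have $h<g$ near $0$. The identity $\frac b2(h^2-g^2)'=h-\frac32n$ then shows that $h^2-g^2$ stays negative and decreasing. So it cannot vanish at $z=3$.

## 3. The energy identity

Given a reference function $v(t,\xi)$ and a shift $X$, write
$$u(t,x)=(v+\phi)(t,\xi),\qquad \xi=x-3t-X(t).$$
Then
$$\phi_t-\dot X(v_\xi+\phi_\xi)+\big(F'(v)\phi+3v\phi^2+\phi^3\big)_\xi=\phi_{\xi\xi}-\nu\phi_{\xi\xi\xi}-\mathcal E, \tag{3.1}$$
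where $\mathcal E=v_t+F(v)_\xi-v_{\xi\xi}+\nu v_{\xi\xi\xi}$.

Let $a(t,\xi)$ be a weight. Multiplying (3.1) by $a\phi$ and integrating by parts gives
$$\frac d{dt}\,\frac12\int a\phi^2=\dot X\,Y[v,a;\phi]-G[v,a;\phi]-\int a\phi\,\mathcal E, \tag{3.2}$$
where
$$Y[v,a;\phi]=\int\Big(av_\xi\phi-\tfrac12a_\xi\phi^2\Big)d\xi$$
and
$$\begin{aligned}G[v,a;\phi]=\int\Big[&\big(a+\tfrac32\nu a_\xi\big)\phi_\xi^2+(a_\xi+\nu a_{\xi\xi})\phi\phi_\xi+av_\xi(3v\phi^2+\phi^3)\\&-\tfrac12\big(a_t+F'(v)a_\xi\big)\phi^2-a_\xi\big(2v\phi^3+\tfrac34\phi^4\big)\Big]d\xi.\end{aligned}$$

For the shock alone, with a weight $w(\xi)$, we write
$$G_S(\phi)=G[U,w;\phi],\qquad Y_S(\phi)=Y[U,w;\phi],$$
$$D(\phi)=\int\big[\phi_\xi^2+|U'|(\phi^2+\phi^4)\big]d\xi.$$

## 4. The shock inequality

**Proposition 3.** Let $-\frac29\le\nu\le\frac1{36}$ and $w=2-U$. There is an absolute constant $c_0>0$ such that
$$G_S(\phi)+3Y_S(\phi)^2\ge c_0D(\phi)\qquad\text{for all }\phi\in H^1(\mathbb R). \tag{4.1}$$

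In this section integrals are over $z\in(0,3)$. Define
$$V(\psi)=\int z\psi^2-\frac29\Big(\int z\psi\Big)^2,\qquad \underline h=\min\{p,\tfrac32n\}.$$

**Lemma 4.** For bounded, locally absolutely continuous $\psi$,
$$6V(\psi)\le\frac56\int(1+z)\,p\,\psi'^2 \tag{4.2}$$
and
$$6V(\psi)\le\int(1+z)\,\underline h\,\psi'^2. \tag{4.3}$$

*Proof.* We use the test-function method of Chen and Wang [CW]. Let $I(0)=I(3)=0$, and suppose that $f=-I'/z$ belongs to $C^1[0,3]$ with $f'>0$. We have
$$V(\psi)=\frac29\iint_{z_1<z_2}z_1z_2\big(\psi(z_2)-\psi(z_1)\big)^2dz_1dz_2,$$
and by the Cauchy–Schwarz inequality
$$\big(\psi(z_2)-\psi(z_1)\big)^2\le\big(f(z_2)-f(z_1)\big)\int_{z_1}^{z_2}\frac{\psi'^2}{f'}.$$
For fixed $z$,
$$\frac29\iint_{z_1<z<z_2}z_1z_2\big(f(z_2)-f(z_1)\big)dz_1dz_2=\frac29\Big(\frac{z^2}2+\frac{9-z^2}2\Big)I(z)=I(z).$$
Hence $V(\psi)\le\int(I/f')\psi'^2$.

For (4.2) take $I=p/(2+z)$. Then $f'=5(6+z)/(2+z)^3$, and
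$$\frac{6I}{f'}=\frac{6(2+z)^2}{5(6+z)}\,p\le\frac56(1+z)p,$$
because $25(1+z)(6+z)-36(2+z)^2=(3-z)(2+11z)$.

For (4.3) put $y=3-z$ and take $I=(54+y^3)p$. Then $f'=6\Delta$, where $\Delta=27-6y^2+4y^3\ge25$. We need
$$54+y^3\le(4-y)\,\Delta\,\min\Big\{1,\frac3{2(3-y)}\Big\}.$$
First, on $[0,3]$,
$$(4-y)\Delta-(54+y^3)=(3-y)(18-3y-9y^2+4y^3)\ge0,$$
since $18-3y\ge9$ and $4y^3-9y^2\ge-\frac{27}4$. Second, for $y\le\frac32$,
$$3(4-y)\Delta-2(3-y)(54+y^3)=y(27-72y+60y^2-10y^3).$$
On $[0,1]$ the last factor is at least $27-72y+50y^2>0$. On $[1,\frac32]$ it is at least $27-72y+45y^2=9(5y-3)(y-1)\ge0$. ∎

*Proof of Proposition 3.* Write $\phi(\xi)=\psi(z)$. Then $\psi$ is bounded and $D(\phi)=\int(h\psi'^2+\psi^2+\psi^4)$. Put
$$d=h-p,\qquad e=-\tfrac12\nu h^2,\qquad A=(1+z)h+3e.$$
By (2.1), $e'=d=\nu U''$. All boundary terms below vanish, because $p$, $n$ and $e$ vanish at $0$ and $3$.

**Step 1: reduction to a quadratic form.** Use $w=1+z$, $F'(U)=-p'$ and $\int p\psi\psi'=-\frac12\int p'\psi^2$. This gives
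$$G_S=\int\Big[A\psi'^2+2d\psi\psi'+(3-6z)\psi^2+(3-z)\psi^3+\tfrac34\psi^4\Big],$$
$$Y_S=\int\Big[(1+z)\psi+\tfrac12\psi^2\Big].$$
With $N=(1-\frac z3)\psi+\frac12\psi^2$, these become
$$G_S=\int\Big[A\psi'^2+2d\psi\psi'-\big(4z+\tfrac{z^2}3\big)\psi^2+3N^2\Big],\qquad Y_S=\int N+\frac43\int z\psi. \tag{4.4}$$
Two applications of the Cauchy–Schwarz inequality give
$$3\int N^2+3Y_S^2\ge\Big(\int N\Big)^2+3Y_S^2\ge\frac34\Big(Y_S-\int N\Big)^2=\frac43\Big(\int z\psi\Big)^2.$$
Set $P=z+\frac n{12}$, so that $P+\frac n4=2z-\frac{z^2}3$. We obtain
$$G_S+3Y_S^2\ge\frac14\int n\psi^2+Q,\qquad Q=\int\big[A\psi'^2+2d\psi\psi'+P\psi^2\big]-6V(\psi). \tag{4.5}$$

**Step 2: $Q\ge0$ for $\nu\ge0$.** Let $B=A-\frac56(1+z)p$. By (4.2), it suffices to show that $BP\ge d^2$ pointwise.

Write $h=mp$ with $m=m(z)\in[\frac{12}{13},2]$. We have $3e\ge-h^2/24$ and $p\le\min\{\frac94z,4\}\le\frac32(1+z)$. Hence
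$$B\ge(1+z)p\Big(m-\frac{m^2}{16}-\frac56\Big)\ge\frac{11}{12}(1+z)\,p\,(m-1)^2.$$
The second inequality holds at $m=\frac{12}{13}$ and at $m=2$, and so in between by concavity. Also
$$\frac{11}{12}(1+z)P-p=\frac z{144}(165-278z+133z^2)\ge0,$$
since the quadratic has negative discriminant. Thus $BP\ge(m-1)^2p^2=d^2$.

**Step 3: $Q\ge0$ for $\nu=-b<0$.** Add to $Q$ the vanishing integral
$$\int(e\psi^2)'=\int(d\psi^2+2e\psi\psi').$$
By (4.3),
$$Q\ge\int\big[B\psi'^2+2(d+e)\psi\psi'+(P+d)\psi^2\big],\qquad B=(1+z)(h-\underline h)+3e.$$
Lemma 2 gives $h\ge\underline h$, $bh\le n/3$ and $h\le4$. So $B\ge3e>0$ and $e\le\frac23n$. It suffices to prove that
$$B(P+d)\ge(d+e)^2. \tag{4.6}$$

At a point where $d\ge0$, we have $B\ge d+3e$ and $3P\ge n\ge e$. Hence $B(P+d)\ge d^2+3de+e^2$, and (4.6) holds.

At a point where $d=n(q-z)<0$, Lemma 2 forces $\frac32\le q<z$. There $b|h'|=(z-q)/q$. Since $q'\ge0$, we also have $|h'|=-h'\le(2z-3)q$. Therefore
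$$\frac{d^2}e=2bh'^2\le2(z-q)(2z-3)\le(2z-3)^2=9-4n.$$
Moreover $|d|\le\frac32n$ and $3z=9-3n/z\ge9-2n$. It follows that
$$\begin{aligned}\frac{3e(P+d)-(d+e)^2}e&=3P+d-e-\frac{d^2}e\\&\ge\Big(9-2n+\frac n4\Big)-\frac32n-\frac23n-(9-4n)=\frac n{12}.\end{aligned}$$
In particular $P+d>0$, and (4.6) follows from $B\ge3e$.

**Step 4: coercivity.** Steps 1–3 give
$$G_S+3Y_S^2\ge\frac14\int n\psi^2. \tag{4.7}$$
By (2.2), $A\ge\frac56h$ and $|d|\le h\le6z$. Thus $2|d\psi\psi'|\le\frac13h\psi'^2+18z\psi^2$, and (4.4) yields
$$G_S\ge\int\big[\tfrac12h\psi'^2+3N^2-23z\psi^2\big]. \tag{4.8}$$
Since $p'=3n-3z$ and $p\le\min\{2h,3n\}$, for every $\eta>0$ we have
$$\int z\psi^2=\int n\psi^2+\frac23\int p\psi\psi'\le\eta\int h\psi'^2+C_\eta\int n\psi^2.$$
Taking $\eta$ small and using (4.7) and (4.8), we get
$$\int(h\psi'^2+N^2+z\psi^2)\le C(G_S+3Y_S^2).$$
Next, $3\int\psi^2=2\int z\psi^2-2\int n\psi\psi'$ and $n^2\le3p\le6h$. Hence $\int\psi^2\le C\int(h\psi'^2+z\psi^2)$. Finally, $\psi^4\le8N^2+8\psi^2$. This proves (4.1). ∎

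## 5. Attaching a rarefaction of arbitrary strength

Sections 5 and 6 use only the following properties of $\nu$, the profile $U$ and a smooth weight $w$, with absolute constants.

**(H)** The inequalities (2.3) and (4.1) hold. The weight satisfies $w\ge1$, and $w=2-U$ on $[0,\infty)$. Moreover
$$|\nu|+|U|+|U'|+w+|w'|+|\nu w''|\le C,$$
$$\|U'\|_{L^1}+\|w'\|_{L^1}+\|U+2\|_{L^2(-\infty,0)}\le C.$$

We have proved (H) for $-\frac29\le\nu\le\frac1{36}$ with $w=2-U$. Section 7 proves it for $\frac1{36}<\nu\le\nu_*$.

### The smoothed fan

Let $T\ge2$, $\tau=t+T$ and $\Lambda=3(u_+^2-1)$. Fix $j\in C_c^\infty(0,1)$ with $j\ge0$ and $\int j=1$. Set
$$\lambda^0=\min\{\Lambda,\xi_+/\tau\},\qquad\lambda=j*\lambda^0,\qquad R=\sqrt{1+\lambda/3}.$$
Then $F'(R)=\lambda$. Also $R=1$ for $\xi\le0$, and $R=u_+$ for $\xi\ge\Lambda\tau+1$.

Since $\lambda^0_t+\lambda^0\lambda^0_\xi=0$, we have
$$\lambda_t+\lambda\lambda_\xi=\int j(y)\big(\lambda(\xi)-\lambda^0(\xi-y)\big)\lambda^0_\xi(\xi-y)\,dy.$$
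Furthermore $\lambda_{\xi\xi}=(j(\xi)-j(\xi-\Lambda\tau))/\tau$. These formulas give
$$\begin{gathered}0\le R-1\le\xi_+/\tau,\qquad0\le R_\xi\le1/\tau,\qquad|R_t+F'(R)R_\xi|\le\tau^{-2},\\ \|R_{\xi\xi}\|_{L^1\cap L^\infty}+\|R_{\xi\xi\xi}\|_{L^1\cap L^\infty}\le C/\tau.\end{gathered} \tag{5.1}$$
Combining (5.1) with (2.3), we obtain the interaction bounds
$$(R-1)|U'|+(1-U)R_\xi\le\frac C\tau|U'|^{1/2},\qquad\int(R-1)U'=\int(1-U)R_\xi\le C\frac{\log\tau}\tau. \tag{5.2}$$

We now choose
$$v=U+R-1,\qquad a=w/R,$$
and write $G=G[v,a;\phi]$ and $Y=Y[v,a;\phi]$. The residual is
$$\mathcal E=R_t+F'(R)R_\xi+\big(F'(v)-F'(U)\big)U'+\big(F'(v)-F'(R)\big)R_\xi-R_{\xi\xi}+\nu R_{\xi\xi\xi}.$$
By (5.1) and (5.2),
$$\|\mathcal E\|_{L^1}\le C\frac{\log\tau}\tau,\qquad\|\mathcal E\|\le\frac C\tau. \tag{5.3}$$

**Lemma 5.** There is $T_*=T_*(u_+)$ such that, for $T\ge T_*$, $t\ge0$ and all $\phi\in H^1$,
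$$G+12u_+Y^2\ge cD(\phi)-C\tau^{-2}\|\phi\|^2.$$

*Proof.* Put $\theta=\phi/\sqrt R$ and $K=\phi+\phi^2/(2R)$, and define
$$G_R=3\int wR_\xi K^2,\qquad Y_R=\int\frac{wR_\xi}RK.$$
We claim that, with $D=D(\phi)$,
$$G\ge G_S(\theta)+G_R-C\tau^{-1}\big(D+\|\phi\|D^{1/2}\big)-C\tau^{-2}\|\phi\|^2. \tag{5.4}$$
On $\xi\le0$ the integrands of $G$ and $G_S(\theta)+G_R$ coincide. On $\xi>0$ we have $w'=-U'$, and we split the integrand of $G$ into three groups.

*Terms containing $\phi_\xi$.* By (5.1),
$$a_\xi=\frac{w'}R+O(\tau^{-1}),\qquad \nu a_{\xi\xi}=\frac{\nu w''}R+O(\tau^{-1}),\qquad \theta_\xi=\frac{\phi_\xi}{\sqrt R}+O(\tau^{-1}|\phi|).$$
Since $|\nu w''|\le U'$, these terms differ from the corresponding terms of $G_S(\theta)$ by at most
$$C\tau^{-1}\big(\phi_\xi^2+|\phi\phi_\xi|+U'\phi^2\big)+C\tau^{-2}\phi^2.$$

*Other terms containing $U'$.* These are
$$\frac{U'}R\Big[w(3v\phi^2+\phi^3)+\tfrac12F'(v)\phi^2+2v\phi^3+\tfrac34\phi^4\Big].$$
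The quartic term has the favorable sign, since $\phi^4/R\ge\theta^4$. So this group is at least the corresponding part of $G_S(\theta)$ minus $C(R-1)U'(\phi^2+|\phi|^3)$.

*Other terms containing $R_\xi$ or $R_t$.* These are
$$\frac{wR_\xi}R(3v\phi^2+\phi^3)+\frac w{2R^2}\big(R_t+F'(v)R_\xi\big)\phi^2+\frac{wR_\xi}{R^2}\big(2v\phi^3+\tfrac34\phi^4\big).$$
Replacing $v$ by $R$ costs at most $C(1-U)R_\xi(\phi^2+|\phi|^3)$. After this replacement the middle term is $O(\tau^{-2}\phi^2)$, and the other two add up to exactly $3wR_\xi K^2$.

By (5.2), the interaction errors in the last two groups integrate to at most
$$C\tau^{-1}\int|U'|^{1/2}(\phi^2+|\phi|^3)\le C\tau^{-1}\|\phi\|D^{1/2}.$$
This proves (5.4).

Next, again by (5.2),
$$|Y-Y_S(\theta)-Y_R|=\Big|\int wU'\big(R^{-1}-R^{-1/2}\big)\phi\Big|\le C\tau^{-1}\|\phi\|.$$
For $T_*$ large,
$$\int\frac{wR_\xi}{R^2}\le1-\frac1{u_+}+\int(1-U)R_\xi\le\beta:=1-\frac1{2u_+}.$$
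The Cauchy–Schwarz inequality therefore gives $3Y_R^2\le\beta G_R$. Using $(x_1+x_2)^2\le x_1^2/\beta+x_2^2/(1-\beta)$, we get
$$3Y_S(\theta)^2\le G_R+12u_+Y^2+C\tau^{-2}\|\phi\|^2. \tag{5.5}$$

Combine (5.4), (5.5) and (4.1) applied to $\theta$. Since $D(\theta)\ge cD-C\tau^{-2}\|\phi\|^2$, the lemma follows from Young's inequality once $T_*$ is large. ∎

## 6. Proof of Theorem 1 under (H)

Fix $T\ge T_*$. The hypothesis on $u_0$ says that $\phi(0)=u_0-v(0)\in H^1$.

### Local solution and shift

Consider (3.1) with $X=0$. The semigroup $e^{t(\partial^2-\nu\partial^3)}$ is a contraction on $H^1$, and it maps $L^2$ to $H^1$ with norm at most $C(1+t^{-1/2})$. The remaining terms are locally Lipschitz from $H^1$ to $L^2$, uniformly in $t$. The contraction principle gives a unique maximal $C_tH^1$ solution, which continues as long as its $H^1$ norm stays bounded. By Plancherel's theorem it is locally in $L^2_tH^2$.

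Define the shift by
$$\dot X=-13u_+\,Y\big[v,a;\,u(t,\cdot+3t+X)-v\big],\qquad X(0)=0. \tag{6.1}$$
On compact time intervals, $u$ is bounded, $u_x$ is bounded in $L^2$, and $v_\xi,a_\xi$ are bounded in $L^1\cap L^2$. So the right side of (6.1) is continuous, bounded and Lipschitz in $X$. Thus $X$ exists and is $C^1$ on the whole lifespan of $u$.

The shifted perturbation $\phi$ lies locally in $C_tH^1\cap L^2_tH^2$, with $\phi_t\in L^2_tH^{-1}$. This justifies (3.2). The $H^1$ estimate below is justified by Fourier truncation.

**Proposition 6.** The solution is global. With $\delta=\|\phi(0)\|^2+T^{-1/4}$,
$$\sup_{t\ge0}\|\phi\|^2+\int_0^\infty\big(D(\phi)+\dot X^2\big)dt\le C\delta \tag{6.2}$$
and
$$\sup_{t\ge0}\|\phi_\xi\|^2+\int_0^\infty\|\phi_{\xi\xi}\|^2dt\le Ce^{C\delta^2}\big(\|\phi_\xi(0)\|^2+\delta\big). \tag{6.3}$$
Moreover $\|\phi_\xi(t)\|\to0$ as $t\to\infty$.

*Proof.* Let $E=\frac12\int a\phi^2$, which is comparable to $\|\phi\|^2$. By (5.3) and $\|\phi\|_\infty^2\le\|\phi\|\|\phi_\xi\|$, for every $\eta>0$,
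$$\Big|\int a\phi\,\mathcal E\Big|\le CE^{1/4}D^{1/4}\frac{\log\tau}\tau\le\eta D+C_\eta\tau^{-5/4}E^{1/3}.$$
Hence (3.2), (6.1) and Lemma 5 give
$$E'+c(D+\dot X^2)\le C\tau^{-5/4}(1+E).$$
This inequality is linear in $E$, so no smallness is needed. Gronwall's lemma gives (6.2) on the lifespan.

Now let $g=\|\phi_\xi\|^2$ and test (3.1) with $-\phi_{\xi\xi}$. The terms $\dot X\phi_\xi$ and $\nu\phi_{\xi\xi\xi}$ drop out. The derivative of the flux is bounded by
$$C(1+\phi^2)|\phi_\xi|+C(|\phi|+\phi^2)|v_\xi|.$$
We use (5.3) together with
$$\|\phi\|_\infty^4\le C\delta g,\qquad \|v_\xi\|\le C,\qquad v_\xi^2\le C(|U'|+\tau^{-2}).$$
This yields
$$g'+\|\phi_{\xi\xi}\|^2\le C\delta g^2+C(1+\delta)\big(D+\dot X^2+\tau^{-2}\big). \tag{6.4}$$
Since $\int g\,dt\le C\delta$, Gronwall's lemma gives (6.3).

By (6.2), $X$ is bounded on bounded time intervals. So the unshifted perturbation stays bounded in $H^1$ on such intervals, and the solution is global. Finally, $g$ is integrable, and by (6.4) $g'$ is bounded above by an integrable function. Hence $g\to0$. ∎

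### Conclusion

Take $T=T_*$. Since $\|\phi\|_\infty^4\le C\delta g$, the norm $\|\phi(t)\|_\infty$ tends to $0$ and belongs to $L^4(0,\infty)$. Also
$$|\dot X|\le C\big(\|\phi\|_\infty+\|\phi\|_\infty^2\big)\to0.$$
Since $\dot X\in L^2(0,\infty)$, we have $X=o(\sqrt t)$.

By the definition of $R$, the difference $R(t,\xi)-u^r(3+\xi/t)$ is bounded by $C/\tau$ and is supported in $[0,\Lambda\tau+1]$. As $u^r$ is bounded and Lipschitz,
$$\varepsilon(t)\le\|\phi(t)\|_\infty+C/\tau+C\min\{1,|X(t)|/t\}.$$
This proves (a).

The same comparison, together with (H), gives
$$\|v(t,\cdot)-\bar u(t,3t+\cdot)\|\le C\qquad\text{for all }t\ge0.$$
So (b) follows from (6.2).

If $u_+=1$, then $R\equiv1$ and $\mathcal E=0$. By (3.2) and (4.1), $E'=-13Y_S^2-G_S\le0$. This proves (c). ∎

## 7. Oscillatory profiles

It remains to verify (H) for $\nu$ slightly larger than $\nu_0=\frac1{36}$. In this section a subscript $0$ refers to $\nu_0$, and $\rho=(1+\xi^2)^{-1}$.

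**Step 1: the profile depends continuously on $\nu$.** At $\nu=\nu_0$ and on $(0,2)$, the function $p$ is an upper barrier. The function $p/(1+z)$ is a lower barrier, because its derivative is at most $6z$. The construction in Lemma 2 thus gives $p/(1+z)\le h_0\le p$. By (2.1),
$$0\le h_0'\le36z\qquad\text{on }(0,2). \tag{7.1}$$

Let $\nu>\nu_0$ and $k=\sqrt{\nu_0/\nu}$. For constant $m$,
$$\mathcal N(mh_0)=(m-1)h_0+(m^2\nu-\nu_0)h_0h_0'.$$
This is negative for $m=k$ and positive for $m=1/k$. As in Lemma 2, we obtain a solution of (2.1) on $(0,2)$ with $kh_0\le h\le h_0/k$. For $k$ near $1$ it satisfies $p/2\le h\le2p$. It therefore defines $U$ on $[0,\infty)$, with $U(0)=0$ and (2.3).

For $\xi\ge0$ we have $U_0(k\xi)\le U(\xi)\le U_0(\xi/k)$. Hence $|U-U_0|\le C(1-k)/(1+\xi)$. With (7.1), this gives
$$|U'-U_0'|+|F(U)-F(U_0)|\le C(1-k)\rho\qquad(\xi\ge0).$$

Continue $U$ backward using $\nu U''=U'-F(U)$. At $\nu_0$ the equilibrium $(U,U')=(-2,0)$ has the double eigenvalue $18$. A quadratic Lyapunov function gives a neighborhood of this point, independent of $\nu$ near $\nu_0$, in which backward orbits converge at least as fast as $e^\xi$. By continuous dependence, our orbit reaches this neighborhood by a fixed value of $\xi$.

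Thus $U$ solves (1.2), and $|U+2|+|U'|\le Ce^{\xi}$ for $\xi\le0$. Also $U\to U_0$ in $C^1_{\rm loc}$ as $\nu\downarrow\nu_0$. Altogether,
$$\sup_\xi\Big(|U-U_0|+\frac{|U'-U_0'|+|U''-U_0''|}{\rho}\Big)\to0\qquad\text{as }\nu\downarrow\nu_0. \tag{7.2}$$

**Step 2: a stronger inequality at $\nu_0$.** Fix a smooth, bounded, nonincreasing function $\chi$ with $\chi=0$ on $[0,\infty)$ and $\chi'=-\rho$ on $(-\infty,-1]$. Put
$$J=\int|\chi'|\phi^4,\qquad D_\rho=\int\big[\phi_\xi^2+\rho(\phi^2+\phi^4)\big].$$
Hardy's inequality gives
$$\int\rho\phi^2\le C\big(\phi(0)^2+\|\phi_\xi\|^2\big)\le CD_0.$$
The definitions in §3 and Young's inequality then give, at $\nu=\nu_0$,
$$G[U_0,\chi;\phi]\ge\tfrac12J-CD_0,$$
$$Y[U_0,\chi;\phi]^2\le C(D_0+J),\qquad Y[U_0,2-U_0;\phi]^2\le CD_0.$$

Both $G$ and $Y$ are linear in the weight. So for $w_0=2-U_0+\eta\chi$ with $\eta>0$, Proposition 3 yields
$$G[U_0,w_0;\phi]+3Y[U_0,w_0;\phi]^2\ge(c_0-C\eta)D_0+\tfrac\eta4J.$$
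For $\xi\ge0$, the bounds $z^2\le h_0\le6z^2$ give $U_0'\ge(1+6\xi)^{-2}$. Hence $U_0'+|\chi'|\ge c\rho$ on $\mathbb R$. Fixing $\eta$ small, we obtain
$$G[U_0,w_0;\phi]+3Y[U_0,w_0;\phi]^2\ge cD_\rho. \tag{7.3}$$

**Step 3: perturbation.** Set $w=2-U+\eta\chi$, and pass from $(\nu_0,U_0,w_0)$ to $(\nu,U,w)$. By (7.2), the coefficient of $\phi_\xi^2$ in $G$ changes by $o(1)$, uniformly in $\xi$. Every other coefficient in $G$ and $Y$ is $O(\rho)$ and changes by $o(1)\rho$. So $G+3Y^2$ changes by at most $o(1)D_\rho$, uniformly in $\phi$.

Since $|U'|\le C\rho$, inequality (7.3) implies (4.1), with a smaller absolute constant, for $\nu_0<\nu\le\nu_*$ and some absolute $\nu_*>\nu_0$. The other parts of (H) follow from Step 1. This completes the proof of Theorem 1. ∎
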